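\documentclass[3p, numbers]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\f}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\x}{\chi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\m}{\mathbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fm}{\mathrm{Fm}}
\newcommand{\cl}{\mathcal}
\newcommand{\lgc}[1]{\mathrm{#1}}
\newcommand{\der}[1]{\vdash_{\lgc{#1}}}
\newcommand{\HS}{\mathbb{HS}}

\begin{document}
\begin{frontmatter}
\title{A Classification of Substructural Logics with a Theorem of Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A logic admits a theorem of alternatives if a disjunction of multiplicative formulas follows from multiplicative premises exactly when some nontrivial linear combination of the disjuncts does. Colacito, Galatos, and Metcalfe gave a sufficient condition for an axiomatic extension of involutive uninorm logic without additive constants to have this property. We prove that exactly thirteen axiomatic extensions have it, axiomatize them, and show that their multiplicative theorems are determined by five totally ordered algebras. More generally, exactly thirty-eight finitary semilinear extensions have the property, and there are uncountably many if either finitarity or semilinearity is dropped. As applications, we bound the coefficients in the thirteen theorems of alternatives and show that every consistent logic among the thirty-eight is coNP-complete.
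\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Avron showed in~\cite{Avr87} that the logic ``R-mingle'' derives a disjunction of multiplicative formulas precisely when it derives the sum of some of the disjuncts. Abelian logic $\lgc{A}$ behaves in the same way once disjuncts may be repeated in the sum, and in this case the statement is a form of Gordan's theorem on systems of linear inequalities (see~\cite{CM17}). Colacito, Galatos, and Metcalfe~\cite{CGM21} called such results ``theorems of alternatives'' and studied them for extensions of $\lgc{IUL^-}$, involutive uninorm logic without additive constants. Their main theorem is a sufficient condition. It applies to logics obtained by adding excluded middle, $0\to1$, and multiplicative axioms from which a formula $(np)^k\to m(p^n)$ can be derived for every large $n$. The condition covers $\lgc{A}$, the mingle logics $\lgc{RM^t}$ and $\lgc{IUML^-}$, the ``balanced'' logic $\lgc{BIUL^-}$, and several infinite families of axiom systems. To our knowledge it is the most general result available, and it does not say which logics, or how many, have a theorem of alternatives.

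The first part of this paper answers these questions. In Section~\ref{sec:alternatives}, we prove that \emph{exactly thirteen} axiomatic extensions of $\lgc{IUL^-}$ admit a theorem of alternatives (Theorem~\ref{t:thirteen}; all our counts include the inconsistent logic). No assumption is made on the form of the axioms. The weakest of these logics is axiomatized by excluded middle and $np\to p^n$ ($n\in\N$), and each of the others needs at most three further axioms, in at most one variable. They correspond to the downsets of a poset of five algebras, which do for these logics what Soboci\'nski's three-valued matrix does for the multiplicative fragment of R-mingle~\cite{Par72}. In Section~\ref{sec:rules}, we allow extensions by rules. \emph{Exactly thirty-eight} finitary extensions of $\lgc{IUL^-}$ that are complete with respect to totally ordered algebras admit a theorem of alternatives (Theorem~\ref{t:thirtyeight}). If either hypothesis is removed there are uncountably many, although there are still only thirteen possible sets of theorems.

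The second part of the paper makes these results effective. In Section~\ref{sec:complexity}, we prove an analogue of Stiemke's theorem for each of the thirteen logics and use it to bound the coefficients of the linear combinations. We deduce that consequence is coNP-complete in every consistent logic of either classification. This includes $\lgc{BIUL^-}$, for which, as noted in~\cite{CGM21}, neither suitable algebras nor a hypersequent calculus were available.

We use the theorem of~\cite{CGM21} to see that the thirteen logics do admit a theorem of alternatives. To show that there are no others, we split a totally ordered algebra according to the values of $a\to a$ and attach a group and a subgroup to each part. This method is due to Jenei~\cite{Jen22}, who builds on ideas of Casari~\cite{Cas89}. We prove directly the facts about it that we need.

\section{Preliminaries}\label{sec:prelim}

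We mostly follow the notation of~\cite{CGM21}. Let $\fm_\ell$ be the set of formulas built from countably many variables using $\land,\lor,\cdot,\to,1,0$, and let $\fm_m$ be the set of \emph{multiplicative} formulas, those without $\land$ and $\lor$. We put
\[
\lnot\f:=\f\to0,\qquad \f+\ps:=\lnot\f\to\ps,\qquad |\f|:=\f\to\f,
\]
and write $n\f$ and $\f^n$ for the sum and the product of $n\in\N$ copies of $\f$. The empty sum is $0$ and the empty product is $1$. A \emph{logic} $\lgc{L}$ is given by a substitution-invariant consequence relation $\der{L}$, not necessarily finitary, and an \emph{extension} of $\lgc{L}$ is a logic whose consequence relation contains $\der{L}$. The \emph{axiomatic extension} $\lgc{L}\oplus\cl{A}$ is the least extension in which all formulas in $\cl{A}$ are theorems.

An \emph{involutive commutative residuated lattice} is an algebra $\langle C,\land,\lor,\cdot,\to,1,0\rangle$ consisting of a lattice and a commutative monoid $\langle C,\cdot,1\rangle$ such that $\lnot\lnot a=a$, and $ab\le c$ if and only if $b\le a\to c$. In such an algebra, $\lnot$ reverses the order, $+$ is an order-preserving commutative monoid operation with unit $0$, $a+b=\lnot(\lnot a\cdot\lnot b)$, and $a\to b=\lnot a+b$. Moreover,
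\begin{gather}
a\le b\iff 1\le a\to b\iff a\cdot\lnot b\le 0,\label{e:order}\\
0\le1\ \Longrightarrow\ ab\le a+b.\label{e:mix}
\end{gather}
By a \emph{chain} we mean a totally ordered algebra of this kind. A valuation $e$ \emph{satisfies} $\f$ if $1\le e(\f)$, and \emph{refutes} $\f$ otherwise. For a class $\cl{K}$ of algebras, $\Si\models_{\cl{K}}\f$ means that every valuation in a member of $\cl{K}$ that satisfies $\Si$ also satisfies $\f$. Formulas valid in $\m{C}$ are valid throughout the class $\HS(\m{C})$ of homomorphic images of subalgebras of $\m{C}$.

The logic of all involutive commutative residuated lattices is $\lgc{MALL^-}$, and
\[
\lgc{IUL^-}:=\lgc{MALL^-}\oplus\{((p\to q)\land1)\lor((q\to p)\land1)\}.
\]

\begin{Proposition}[cf.~\cite{MM07,GJKO07}]\label{p:standard}
Let $\lgc{L}=\lgc{IUL^-}\oplus\cl{A}$ and let $\cl{K}$ be the class of chains validating $\cl{A}$.
\begin{itemize}
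\item[\rm(a)] The relation $\der{L}$ is finitary and coincides with $\models_{\cl{K}}$.
\item[\rm(b)] $\Si\cup\{\ps\}\der{L}\f$ if and only if $\Si\der{L}(\ps\land1)^k\to\f$ for some $k\in\N$.
\end{itemize}
\end{Proposition}

Multiplication in a chain distributes over both lattice operations. Hence every formula is equivalent over chains to a \emph{normal form}: a conjunction of disjunctions of multiplicative formulas. We will refer to the following logics, all but the last of which occur in~\cite{CGM21}:
\begin{align*}
\lgc{IUL^\star}&:=\lgc{IUL^-}\oplus\{p\lor\lnot p,\ 0\to1\}\\
\lgc{A}&:=\lgc{IUL^-}\oplus\{|p|\to0,\ 0\to1\}\\
\lgc{RM^t}&:=\lgc{IUL^-}\oplus\{p\to2p,\ 2p\to p\}\\
\lgc{IUML^-}&:=\lgc{RM^t}\oplus\{1\to0\}\\
\lgc{BIUL^-}&:=\lgc{IUL^-}\oplus\{np\to p^n,\ p^n\to np\mid n\in\N\}\\
\lgc{BIUL^\star}&:=\lgc{IUL^\star}\oplus\{np\to p^n\mid n\in\N^+\}.
\end{align*}
A chain validates $\lgc{IUL^\star}$ if and only if $0\le1$ and every element satisfies $1\le a$ or $a\le0$. Such a chain is \emph{odd} if $0=1$ and \emph{even} if $0<1$. We call it \emph{balanced} if it validates $\lgc{BIUL^\star}$; by~\eqref{e:mix}, this means that $na=a^n$ for all $a$ and all $n\in\N^+$.

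An extension $\lgc{L}$ of $\lgc{MALL^-}$ admits a \emph{theorem of alternatives} if for all $n\ge1$ and $\Si\cup\{\f_1,\dots,\f_n\}\subseteq\fm_m$,
\begin{equation}\label{e:toa}
\Si\der{L}\f_1\lor\dots\lor\f_n\iff\Si\der{L}\la_1\f_1+\dots+\la_n\f_n\ \text{ for some }\la_1,\dots,\la_n\in\N\text{ not all }0.
\end{equation}
If~\eqref{e:toa} is required only for $\Si=\emptyset$, we speak of a \emph{weak} theorem of alternatives. A sum of elements below $0$ lies below each of its summands. So a valuation in an odd or even chain that refutes $\f_1,\dots,\f_n$ also refutes all their nontrivial linear combinations, and the right-to-left direction of~\eqref{e:toa} holds in every extension of $\lgc{IUL^\star}$.

Let $\lgc{MLL_0}$ be multiplicative linear logic over $\fm_m$, with modus ponens as its only rule, extended by the axiom $0\to1$. Let $\lgc{MLL_0^u}$ be its extension by the rules $n\f/\f$ ($n\in\N^+$). The main theorem of Colacito, Galatos, and Metcalfe reads as follows.

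\begin{Theorem}[{\cite[Theorem~3.4]{CGM21}}]\label{t:cgm}
Let $\cl{A}\subseteq\fm_m$. Suppose that for every sufficiently large $n$ there are $m\in\N^+$ and $k\in\N$ such that $(np)^k\to m(p^n)$ is a theorem of $\lgc{MLL_0}\oplus\cl{A}$. Then $\lgc{IUL^\star}\oplus\cl{A}$ admits a theorem of alternatives, and the restriction of its consequence relation to $\fm_m$ is that of $\lgc{MLL_0^u}\oplus\cl{A}$.
\end{Theorem}

Groups are written multiplicatively, with identity $\eps$, unless stated otherwise. We regard a totally ordered abelian group as an odd chain, with $a\to b=a^{-1}b$ and $0=1=\eps$, and denote the ordered infinite cyclic group by $\m{Z}$. Each $\f\in\fm_m$ has an integer \emph{exponent vector} $v(\f)=(v_p(\f))_p$ such that $e(\f)=\prod_pe(p)^{v_p(\f)}$ for every valuation $e$ in such a group. In particular, $\f$ is valid in $\m{Z}$ if and only if $v(\f)=\m{0}$.

\section{Theorems of Alternatives}\label{sec:alternatives}

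We begin by showing that the parameters $k$ and $m$ in Theorem~\ref{t:cgm} give no additional logics.

\begin{Lemma}\label{l:necessary}
Every extension $\lgc{L}$ of $\lgc{IUL^-}$ that admits a weak theorem of alternatives extends $\lgc{BIUL^\star}$.
\end{Lemma}
\begin{proof}
That $\lgc{L}$ extends $\lgc{IUL^\star}$ is shown as in~\cite[Lemma~3.1]{CGM21}. From $\der{L}p+\lnot p$ we get $\der{L}p\lor\lnot p$. The formula $2p\lor2\lnot p$ is valid in all chains, so $\der{L}\la(2p)+\mu(2\lnot p)$ with $\la,\mu$ not both $0$. Replacing $p$ by $\lnot p$ if necessary, we may assume $\la>0$. Substituting $1$ for $p$ gives $\der{L}\la(1+1)$ and hence $\der{L}1+1$, that is, $\der{L}0\to1$.

Now let $n\in\N^+$. The formula $p^n\lor(\lnot p)^n$ is valid in all odd and even chains, so it is a theorem of $\lgc{L}$. Hence there are $\la,\mu\in\N$, not both $0$, such that
\[
\der{L}\la(p^n)+\mu((\lnot p)^n)\quad\text{and, replacing $p$ by $\lnot p$,}\quad\der{L}\la((\lnot p)^n)+\mu(p^n).
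\]
By~\eqref{e:mix}, a sum of two theorems is a theorem, so $\der{L}(\la+\mu)((\lnot p)^n+p^n)$. The weak theorem of alternatives yields $\der{L}(\lnot p)^n+p^n$, that is, $\der{L}np\to p^n$.
\end{proof}

\begin{Proposition}\label{p:criterion}
The following are equivalent for an axiomatic extension $\lgc{L}$ of $\lgc{IUL^-}$:
\begin{itemize}
\item[\rm(i)] $\lgc{L}$ admits a theorem of alternatives;
\item[\rm(ii)] $\lgc{L}$ admits a weak theorem of alternatives;
\item[\rm(iii)] $\lgc{L}=\lgc{BIUL^\star}\oplus\cl{A}$ for some $\cl{A}\subseteq\fm_m$.
\end{itemize}
\end{Proposition}
\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{t:cgm} with $k=m=1$. Assume (ii) and let $\cl{A}$ be the set of multiplicative theorems of $\lgc{L}$. By Lemma~\ref{l:necessary}, $\lgc{L}$ extends $\lgc{BIUL^\star}\oplus\cl{A}$. Conversely, by (ii), each conjunct in a normal form of a theorem of $\lgc{L}$ follows in $\lgc{IUL^\star}$ from a member of $\cl{A}$.
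\end{proof}

We must therefore determine all extensions of $\lgc{BIUL^\star}$ by multiplicative axioms. Let $\m{S}_2$ be the Boolean algebra $\bot<\top$, where $0=\bot$ and $1=\top$. Let $\m{S}_3$ be the Sugihara chain $\bot<1<\top$, where $0=1$. In both, multiplication is idempotent, $\bot\cdot\top=\bot$, and $\lnot$ interchanges $\bot$ and $\top$.

For an abelian group $G$ and $i\in\{2,3\}$, we define an algebra $\m{S}_i[G]$ in the multiplicative language on the disjoint union of $S_i$ and $G\setminus\{\eps\}$. The \emph{group part} $\bar a$ of an element $a$ is $\eps$ if $a\in S_i$, and $a$ otherwise. The constants, and the operations on $S_i$, are those of $\m{S}_i$. For $a\notin S_i$ we put $\lnot a=a^{-1}$. If $a$ and $b$ are not both in $S_i$, then $a\cdot b$ is $\bar a\bar b$ when $\bar a\bar b\ne\eps$, and $\bot$ otherwise. Finally, $a\to b=\lnot(a\cdot\lnot b)$. Since $\bot$ is absorbing in $\m{S}_i$, induction shows that if $a_1,\dots,a_n$ are not all in $S_i$ and $g=\bar a_1\cdots\bar a_n$, then, for any bracketing,
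\begin{equation}\label{e:product}
a_1\cdots a_n=\begin{cases}g&\text{if }g\ne\eps\\ \bot&\text{if }g=\eps\end{cases}
\qquad\text{and}\qquad
a_1+\dots+a_n=\begin{cases}g&\text{if }g\ne\eps\\ \top&\text{if }g=\eps.\end{cases}
\end{equation}
In particular, multiplication is associative. If $G$ is a totally ordered group, we order $\m{S}_i[G]$ by putting $S_i$ in the place of $\eps$. Then $a\le b$ if and only if $a\cdot\lnot b\le0$, which gives residuation, and by~\eqref{e:product} we obtain a balanced chain. (These chains are instances of the construction in~\cite{Jen22}.) Let
\[
\m{E}:=\m{S}_2[\m{Z}],\qquad\m{O}:=\m{S}_3[\m{Z}],\qquad\cl{P}:=\{\m{Z},\m{S}_2,\m{S}_3,\m{E},\m{O}\}.
\]
We give $\cl{P}$ the partial order whose only strict relations are $\m{Z},\m{S}_2\prec\m{E}$ and $\m{Z},\m{S}_3\prec\m{O}$. Since $\m{S}_i$ is a subalgebra and $\m{Z}$ is a homomorphic image of $\m{S}_i[\m{Z}]$, we have $\m{X}\in\HS(\m{Y})$ whenever $\m{X}\preceq\m{Y}$.

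Our aim is to show that these five chains detect every failure of a multiplicative formula in a balanced chain. We call $|a|=a\to a$ the \emph{level} of an element $a$.

\begin{Lemma}[cf.~{\cite[Lemma~3.1]{Jen22}}]\label{l:levels}
For all elements $a,b$ of a balanced chain:
\begin{itemize}
\item[\rm(a)] $1\le|a|=|\lnot a|$, $\ a|a|=a$, $\ a\cdot\lnot a=\lnot|a|$, and $|1|=|0|=1$;
\item[\rm(b)] $|a|$ and $\lnot|a|$ are idempotent;
\item[\rm(c)] $|ab|=|a\to b|=\max\{|a|,|b|\}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) follows from residuation and involutivity. For (b), $a|a|^2=a$ gives $|a|^2\le|a|$, and the converse holds since $1\le|a|$. Then $(\lnot|a|)^2=\lnot(2|a|)=\lnot(|a|^2)=\lnot|a|$. For (c), let $u=\max\{|a|,|b|\}$. From $abu=ab$ we get $u\le|ab|$. Conversely, by~\eqref{e:mix} and (b),
\[
\lnot|ab|=ab(\lnot a+\lnot b)\ge ab\cdot\lnot a\cdot\lnot b=\lnot|a|\cdot\lnot|b|\ge(\lnot u)^2=\lnot u.
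\]
The claim for $a\to b=\lnot(a\cdot\lnot b)$ follows by (a).
\end{proof}

\begin{Lemma}\label{l:toplevel}
Let $\m{C}$ be a balanced chain with a greatest level $u$. Put $d=\lnot u$, $M=\{a\in C: |a|=u\}$, and $\pi(a)=ad$.
\begin{itemize}
\item[\rm(a)] The map $\pi$ is a homomorphism from $\m{C}$ onto a totally ordered abelian group $G$ with identity $d$.
\item[\rm(b)] If $a\in M$ and $\pi(a)=d$, then $a\in\{u,d\}$.
\item[\rm(c)] Suppose that $d<1$, and let $i=2$ if $u=1$ and $i=3$ otherwise. Then there are a torsion-free abelian group $V$ and a homomorphism $h\colon\m{C}\to\m{S}_i[V]$ for the multiplicative language with $h(d)=\bot$. Moreover, $\m{S}_i\in\HS(\m{C})$, and if $V$ is nontrivial, then $\m{S}_i[\m{Z}]\in\HS(\m{C})$.
\end{itemize}
\end{Lemma}
\begin{proof}
By Lemma~\ref{l:levels}, $M$ is a monoid with identity $u$, it is closed under $\lnot$, and $ab\in M$ if and only if $a\in M$ or $b\in M$.

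(a) Give $G=\pi[C]$ the order and multiplication of $\m{C}$. Since $d$ is idempotent, $\pi$ preserves products and order. From $d\le\lnot|a|\le1$ we get $\pi(a)\pi(\lnot a)=\lnot|a|\cdot d=d$. So $G$ is a group with $\pi(\lnot a)=\pi(a)^{-1}$, and (a) follows.

(b) From $ad=d$ we get $a\le|d|=u$. If $1\le a$, then also $u\le au=a$. Otherwise $1\le\lnot a$, and the same argument gives $\lnot a=u$.

(c) Let $U$ be the group of invertible elements of the monoid $M$. The idempotent $d\ne u$ is not in $U$. For $b\in U$, the equation $b\cdot\lnot b=d$ gives $\lnot b=b^{-1}d$. Hence $\lnot U=Ud$, and this set is disjoint from $U$. Let $H$ be the subgroup $\pi[U]$ of $G$. We claim that
\begin{align}
a\in M\ &\Longrightarrow\ \bigl(\pi(a)\in H\iff a\in U\cup\lnot U\bigr),\label{e:inM}\\
a\notin M\ &\Longrightarrow\ au\in U\text{ and }\pi(a)\in H.\label{e:notinM}
\end{align}
For~\eqref{e:inM}, if $\pi(a)=\pi(b)$ with $b\in U$, then $ab^{-1}\in\{u,d\}$ by (b), so $a\in\{b,bd\}$; the converse is clear. For~\eqref{e:notinM}, the element $c=(au)(\lnot a\cdot u)=u\cdot\lnot|a|$ lies in $M$, and $\pi(c)=d$. Since $u\not\le|a|$, we have $c\not\le0$ by~\eqref{e:order}, so $c=u$ by (b). Thus $au\in U$ and $\pi(a)=\pi(au)\in H$.

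The group $V=G/H$ is torsion-free. Indeed, suppose that $\pi(a)^n\in H$ with $n\ge1$; by~\eqref{e:notinM} we may assume $a\in M$. By~\eqref{e:inM}, either $a^n\in U$ or $\lnot(a^n)\in U$. Since $\m{C}$ is balanced, $\lnot(a^n)=\lnot(na)=(\lnot a)^n$. So $a$ or $\lnot a$ is invertible in $M$, and $\pi(a)\in H$.

Define
\[
h(a)=\begin{cases}1&\text{if }a\notin M\\ \top&\text{if }a\in U\\ \bot&\text{if }a\in\lnot U\\ \pi(a)H&\text{otherwise,}\end{cases}
\]
where the first case occurs only if $i=3$. Then $h(d)=\bot$, and $h$ preserves $\lnot$ and the constants. By~\eqref{e:inM} and~\eqref{e:notinM}, the group part of $h(a)$ is always $\pi(a)H$. Hence $h(ab)=h(a)h(b)$ if $\pi(ab)\notin H$, and the equation is also clear if $a,b\notin M$. In the remaining case both sides lie in $\{\bot,\top\}$, and since $ab=(au)(bu)$,
\[
h(ab)=\top\iff au,bu\in U\iff h(a),h(b)\in\{1,\top\}\iff h(a)h(b)=\top.
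\]
So $h$ preserves all the multiplicative operations.

For the last assertions, let either $a=u$ or, if $V$ is nontrivial, let $a$ satisfy $\pi(a)\notin H$ and $\pi(a)>d$. The subalgebra $\m{B}$ generated by $a$ is a chain, so it is generated by the multiplicative operations alone. Hence $h[B]$ is $\m{S}_i$ in the first case and a copy of $\m{S}_i[\m{Z}]$ in the second, which we order so that $1<h(a)$. It suffices to show that $h$ preserves order on $\m{B}$, and by~\eqref{e:order} we need only check that $1\le b\in B$ implies $1\le h(b)$. If $\pi(b)\ne d$, then $\pi(b)=\pi(a)^k$ for some $k>0$, so $h(b)=h(a)^k\ge1$. If $\pi(b)=d$, then $b\notin M$ or $b=u$ by (b), so $h(b)\in\{1,\top\}$.
\end{proof}

\begin{Proposition}\label{p:five}
If $\f\in\fm_m$ is not valid in a balanced chain $\m{C}$, then $\f$ is not valid in some member of $\cl{P}\cap\HS(\m{C})$.
\end{Proposition}
\begin{proof}
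Let $e$ refute $\f$. We may assume that $\m{C}$ is generated by the values of the variables of $\f$. By Lemma~\ref{l:levels}, $u=|e(\f)|$ is then the greatest level of $\m{C}$, and Lemma~\ref{l:toplevel} applies. If $\pi(e(\f))\ne d$, then $v(\f)\ne\m{0}$ and $G$ is nontrivial, so $\f$ fails in $\m{Z}\in\HS(\m{C})$.

Otherwise $e(\f)=d<1$, and $h(e(\f))=\bot$ in $\m{S}_i[V]$. If $V$ is trivial, then $\f$ fails in $\m{S}_i\in\HS(\m{C})$. If not, then $\m{S}_i[\m{Z}]\in\HS(\m{C})$. Let $F$ be the finite set of values $h(e(\ps))\notin S_i$, where $\ps$ is a subformula of $\f$. The subgroup of $V$ generated by $F$ is free abelian of finite rank, so it has a homomorphism $\rho$ to $\m{Z}$ that sends no member of $F$ to $\eps$. Let $\rho$ also fix the elements of $S_i$, and put $e'(p)=\rho(h(e(p)))$ for the variables of $\f$. By induction, $e'(\ps)=\rho(h(e(\ps)))$ for every subformula $\ps$ of $\f$. So $e'(\f)=\bot$ in $\m{S}_i[\m{Z}]$.
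\end{proof}

Next we separate the five chains. Let $\delta:=|p|\to1$ and $\beta:=(p+|p|)\cdot(\lnot p+|p|)$, and put
\[
\alpha_{\m{Z}}:=p\to p^2,\qquad\alpha_{\m{S}_2}:=0,\qquad\alpha_{\m{S}_3}:=\delta,\qquad\alpha_{\m{E}}:=\delta\to\beta,\qquad\alpha_{\m{O}}:=\delta+\beta.
\]

\begin{Lemma}\label{l:separate}
For $\m{X},\m{Y}\in\cl{P}$, the formula $\alpha_{\m{X}}$ fails in $\m{Y}$ if and only if $\m{X}\preceq\m{Y}$.
\end{Lemma}
\begin{proof}
This is clear for $\alpha_{\m{Z}}$ and $\alpha_{\m{S}_2}$. For the others, we compute the value of the pair $(\delta,\beta)$. In $\m{Z}$ it is always $(1,1)$. In $\m{E}$ it is $(\top,\top)$ for $p\in S_2$, and $(\top,\bot)$ for $p\notin S_2$. In $\m{O}$ it is $(1,1)$ for $p=1$, $(\bot,\top)$ for $p\in\{\bot,\top\}$, and $(\bot,\bot)$ for $p\notin S_3$.
\end{proof}

For a downset $D$ of $\cl{P}$, we write $\vdash_D$ for consequence in the logic
\[
\lgc{L}_D:=\lgc{BIUL^\star}\oplus\{\alpha_{\m{X}}\mid\m{X}\in\cl{P}\setminus D\}.
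\]

\begin{Theorem}\label{t:thirteen}
Exactly thirteen axiomatic extensions of $\lgc{IUL^-}$ admit a theorem of alternatives, namely the logics $\lgc{L}_D$ for the downsets $D$ of $\cl{P}$. A multiplicative formula is a theorem of $\lgc{L}_D$ if and only if it is valid in every member of $D$, and $\lgc{L}_D$ extends $\lgc{L}_{D'}$ if and only if $D\subseteq D'$.
\end{Theorem}
\begin{proof}
Let $\lgc{L}$ be an axiomatic extension with a theorem of alternatives, and let $D(\lgc{L})$ be the downset of members of $\cl{P}$ that validate $\lgc{L}$. By Lemma~\ref{l:necessary} and Propositions~\ref{p:standard}(a) and~\ref{p:five}, the multiplicative theorems of $\lgc{L}$ are the multiplicative formulas valid in all members of $D(\lgc{L})$. By Proposition~\ref{p:criterion}, these theorems axiomatize $\lgc{L}$ over $\lgc{BIUL^\star}$. So one such logic $\lgc{L}$ extends another, $\lgc{L}'$, if and only if $D(\lgc{L})\subseteq D(\lgc{L}')$. In particular, $\lgc{L}$ is determined by $D(\lgc{L})$.

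Each $\lgc{L}_D$ admits a theorem of alternatives by Proposition~\ref{p:criterion}, and $D(\lgc{L}_D)=D$ by Lemma~\ref{l:separate}. Finally, eight downsets of $\cl{P}$ contain neither $\m{E}$ nor $\m{O}$, four contain exactly one of them, and one contains both.
\end{proof}

The logics are listed in Table~\ref{tab:logics}. Each name and each shortened axiomatization is verified by checking which members of $\cl{P}$ validate it. Note that $D$ characterizes only the multiplicative theorems of $\lgc{L}_D$; the other theorems are recovered through~\eqref{e:toa}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Maximal elements of $D$ & Axioms over $\lgc{BIUL^\star}$ & Name\\ \hline
$\m{E},\m{O}$ & none & $\lgc{BIUL^\star}$\\
$\m{E},\m{S}_3$ & $\delta+\beta$ & \\
$\m{O},\m{S}_2$ & $\delta\to\beta$ & \\
$\m{Z},\m{S}_2,\m{S}_3$ & $\delta+\beta,\ \delta\to\beta$ & \\
$\m{E}$ & $\delta$ & \\
$\m{O}$ & $0$ & $\lgc{BIUL^-}$\\
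$\m{Z},\m{S}_2$ & $\delta,\ \delta\to\beta$ & \\
$\m{Z},\m{S}_3$ & $0,\ \delta+\beta$ & \\
$\m{S}_2,\m{S}_3$ & $p\to p^2$ & $\lgc{RM^t}$\\
$\m{Z}$ & $0,\ \delta$ & $\lgc{A}$\\
$\m{S}_2$ & $p\to p^2,\ \delta$ & classical logic\\
$\m{S}_3$ & $p\to p^2,\ 0$ & $\lgc{IUML^-}$\\
none & $p\to p^2,\ 0,\ \delta$ & inconsistent logic
\end{tabular}
\caption{The axiomatic extensions of $\lgc{IUL^-}$ with a theorem of alternatives.}\label{tab:logics}
\end{table}

The infinite families of axiom systems in~\cite{CGM21} therefore define very few logics. The extensions of $\lgc{BIUL^-}$ by multiplicative axioms are the five logics with $\m{S}_2\notin D$. The systems containing a knotted axiom $p^t\to p^{t+u}$ with $u\ge1$ are not validated by $\m{Z}$, so each defines $\lgc{RM^t}$, $\lgc{IUML^-}$, classical logic, or the inconsistent logic. For instance, the example $\lgc{IUL^\star}\oplus\{p^2\to p^3,(4p)^5\to6(p^7)\}$ given there is $\lgc{RM^t}$.

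Every extension of $\lgc{IUL^-}$ has the same theorems as an axiomatic extension. Proposition~\ref{p:criterion} and Theorem~\ref{t:thirteen} therefore yield the following.

\begin{Corollary}\label{c:theorems}
An arbitrary extension of $\lgc{IUL^-}$ admits a weak theorem of alternatives if and only if it has the same theorems as one of the logics $\lgc{L}_D$.
\end{Corollary}

In the presence of $0\to1$, even the prelinearity axiom of $\lgc{IUL^-}$ can be omitted without producing new sets of derivable disjunctions.

\begin{Corollary}\label{c:mall}
If an extension $\lgc{L}$ of $\lgc{MALL^-}\oplus\{0\to1\}$ admits a weak theorem of alternatives, then for some $D$, the same disjunctions of multiplicative formulas are theorems of $\lgc{L}$ and of $\lgc{L}_D$.
\end{Corollary}
\begin{proof}
We show $\der{L}np\to p^n$ by induction on $n\ge1$. Let $\f=p\to q$, $\ps=q\to p$, and $i+j=n$ with $i,j\ge1$. The formula $\f+\ps$ is equivalent to $|p|+|q|$, so $\der{L}ij(\f+\ps)$ by~\eqref{e:mix}. The induction hypothesis gives $\der{L}j(\f^i)+i(\ps^j)$, and hence $\der{L}\f^i\lor\ps^j$. Since multiplication distributes over joins, it follows that $\der{L}p^iq^j\to(p^n\lor q^n)$. As this holds for all such $i,j$, we get $\der{L}(p\lor q)^n\to(p^n\lor q^n)$. Also $\der{L}p\lor\lnot p$, so $\der{L}p^n\lor(\lnot p)^n$. The last part of the proof of Lemma~\ref{l:necessary} now gives $\der{L}np\to p^n$.

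The set $\cl{A}$ of multiplicative theorems of $\lgc{L}$ contains the axioms of $\lgc{MLL_0}$ and is closed under substitution and the rules of $\lgc{MLL_0^u}$. By Theorems~\ref{t:cgm} and~\ref{t:thirteen}, $\lgc{IUL^\star}\oplus\cl{A}$ is some $\lgc{L}_D$ and has $\cl{A}$ as its set of multiplicative theorems. The claim follows by applying the weak theorem of alternatives in both logics.
\end{proof}

\section{Rules}\label{sec:rules}

We now turn to extensions of $\lgc{IUL^-}$ that need not be axiomatic. An extension is \emph{semilinear} if its consequence relation is $\models_{\cl{K}}$ for some class $\cl{K}$ of chains. In such a logic, disjunctive premises can be split into cases, so a theorem of alternatives still reduces all finite consequences to multiplicative ones.

By a \emph{universal class} we mean a class of chains that is defined by universal first-order sentences and contains the trivial chain. Over chains, a universal sentence is equivalent to finitely many conditions of the form ``every valuation satisfying $\ps_1,\dots,\ps_m$ satisfies $\f_1\lor\dots\lor\f_n$'', where $n\ge1$ if the sentence holds in the trivial chain. Together with compactness, this shows that $\cl{K}\mapsto{\models_{\cl{K}}}$ is a bijection from universal classes to finitary semilinear extensions of $\lgc{IUL^-}$.

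We say that $\cl{K}$ admits a theorem of alternatives if $\models_{\cl{K}}$ does, and that $\cl{K}$ has \emph{type} $D$ if the formulas valid in $\cl{K}$ are the theorems of $\lgc{L}_D$. By Corollary~\ref{c:theorems}, every class with a theorem of alternatives has a type. Let $\cl{C}_D$ be the class of chains validating $\lgc{L}_D$, and let $\cl{E}_D$ be the class of its even members. A class of type $D'$ is contained in $\cl{C}_D$ if and only if $D'\subseteq D$, and $\cl{E}_D$ is empty if and only if $\m{S}_2\notin D$.

Let $\m{C}$ be an odd balanced chain. By Lemma~\ref{l:levels}, the set
\[
C^\times:=\{a\in C: |a|=1\}=\{a\in C: 1\le a\cdot\lnot a\}
\]
forms a subalgebra that is a totally ordered group, and $(C\setminus C^\times)\cup\{1\}$ also forms a subalgebra. We call $\m{C}$ \emph{reduced} if $C^\times=\{1\}$. For $\m{S}_2\notin D$, let $\cl{R}_D$ be the universal class of reduced members of $\cl{C}_D$.

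\begin{Lemma}\label{l:lifting}
Let $\cl{K}$ be a universal class of type $D$.
\begin{itemize}
\item[\rm(a)] $\cl{E}_D\subseteq\cl{K}$.
\item[\rm(b)] If $\m{S}_2\notin D$ and $\cl{K}$ admits a theorem of alternatives, then $\cl{K}=\cl{R}_D$ or $\cl{K}=\cl{C}_D$.
\end{itemize}
\end{Lemma}
\begin{proof}
A chain belongs to $\cl{K}$ if all its finitely generated subalgebras do. So let $\m{C}\in\cl{C}_D$ be finitely generated and let $e$ be a valuation onto $\m{C}$. Suppose that $\Gamma$ is a set of formulas such that
\begin{equation}\label{e:star}
\Gamma\models_{\cl{K}}\f\ \Longrightarrow\ e\text{ satisfies }\f.
\end{equation}
The formulas refuted by $e$ are closed under disjunction. By compactness, there is a valuation $e'$ onto some $\m{B}\in\cl{K}$ that satisfies $\Gamma$ and refutes all of them. By~\eqref{e:order}, $f(e'(\f)):=e(\f)$ defines a homomorphism from $\m{B}$ onto $\m{C}$. Every $c\in C$ with $|c|>0$ has just one preimage. Indeed, if $f(a)=f(b)=c$, then $f(a\to b)=|c|>0$, so $a\to b\not\le0$. Hence $1\le a\to b$, that is, $a\le b$, and symmetrically $b\le a$.

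(a) Condition~\eqref{e:star} holds for $\Gamma=\emptyset$ because $\cl{K}$ has type $D$. If $\m{C}$ is even, then $f$ is an isomorphism, so $\m{C}\in\cl{K}$.

(b) Now all members of $\cl{C}_D$ are odd. By Lemma~\ref{l:levels}(c), the group $C^\times$ is generated by those generators of $\m{C}$ that it contains, so it is free abelian of finite rank. Choose $e$ so that $e(p_1),\dots,e(p_k)$ is a basis, and let $\Gamma=\{p_j\cdot\lnot p_j\mid1\le j\le k\}$.

Assume first that~\eqref{e:star} holds. Define $s\colon C\to B$ on $C^\times$ as the group homomorphism to $B^\times$ with $s(e(p_j))=e'(p_j)$, and elsewhere by taking the unique preimage under $f$. Then $f\circ s$ is the identity, so $s$ is injective and, as $\m{B}$ is a chain, order-preserving. It preserves the multiplicative operations on $C^\times$. If an argument of such an operation lies outside $C^\times$, then so does the result, and $s$ preserves the operation by uniqueness of preimages. Thus $\m{C}$ embeds into $\m{B}$, and $\m{C}\in\cl{K}$.

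If $\m{C}$ is reduced, then $\Gamma=\emptyset$ and~\eqref{e:star} holds. So $\cl{R}_D\subseteq\cl{K}$. It remains to prove~\eqref{e:star} for arbitrary $\m{C}$ when $\cl{K}\ne\cl{R}_D$. In this case $\cl{K}$ has a member that is not reduced, so $\m{Z}\in\cl{K}$. Let $\Gamma\models_{\cl{K}}\f$. Using a normal form and the theorem of alternatives for $\cl{K}$, we may assume that $\f$ is multiplicative. Since $\Gamma$ is valid in $\m{Z}$, we have $v(\f)=\m{0}$. Let $\f'$ be obtained from $\f$ by substituting $1$ for $p_1,\dots,p_k$. This substitution makes $\Gamma$ valid in $\cl{K}$, so $\f'$ is valid in $\cl{K}$ and hence in $\m{C}$. By residuation, $\lnot(ca)=c^{-1}\cdot\lnot a$ for $c\in C^\times$ and $a\in C$. An induction on $\f$ now gives
\[
e(\f)=e(\f')\cdot\prod_{j=1}^ke(p_j)^{v_{p_j}(\f)}=e(\f')\ge1.\qedhere
\]
\end{proof}

\begin{Lemma}\label{l:reduced}
If $\m{S}_2\notin D$ and $\m{S}_3\in D$, then $\cl{R}_D$ admits a theorem of alternatives and has type $D$.
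\end{Lemma}
\begin{proof}
Let $\Si\models_{\cl{R}_D}\f_1\lor\dots\lor\f_n$, where all formulas are multiplicative and, by compactness, $\Si$ is finite. Let $X$ be the set of variables occurring in these formulas, and put
\[
W=\{p\in X\mid\Si\models_{\cl{R}_D}p\cdot\lnot p\},\qquad\Si'=\Si\cup\{p,\lnot p\mid p\in W\}.
\]
Every member of $\Si'$ follows from $\Si$ over $\cl{R}_D$. Consider a valuation in a member of $\cl{C}_D$ that satisfies $\Si'$ and refutes $p\cdot\lnot p$ for all $p\in X\setminus W$. It maps $X$ into a reduced subalgebra and therefore satisfies some $\f_i$. So
\[
\Si'\vdash_D\f_1\lor\dots\lor\f_n\lor\bigvee_{p\in X\setminus W}(p\cdot\lnot p).
\]
By the theorem of alternatives for $\lgc{L}_D$, a nontrivial linear combination of these disjuncts follows from $\Si'$. Since $a\cdot\lnot a\le0$, any summands $p\cdot\lnot p$ may be deleted from it. If no $\f_i$ had a positive coefficient, we would get $\Si'\vdash_Dp\cdot\lnot p$ for some $p\in X\setminus W$, contradicting the definition of $W$. Hence $\Si'\vdash_D\la_1\f_1+\dots+\la_n\f_n$ with the $\la_i$ not all $0$, and this formula follows from $\Si$ over $\cl{R}_D$.

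If $\Si=\emptyset$, then $W=\emptyset$, because $\m{S}_3\in\cl{R}_D$ does not validate $p\cdot\lnot p$. In this case we have shown that $\vdash_D\f_1\lor\dots\lor\f_n$. Using normal forms, it follows that $\cl{R}_D$ has type $D$.
\end{proof}

\begin{Lemma}\label{l:even}
Let $\m{S}_2\in D$ and let $\cl{K}_o\subseteq\cl{C}_D$ be a universal class of odd chains. Then $\cl{K}=\cl{E}_D\cup\cl{K}_o$ is a universal class of type $D$, and it admits a theorem of alternatives if and only if $\cl{K}_o$ does.
\end{Lemma}
\begin{proof}
A union of two universally axiomatizable classes is universally axiomatizable. Also $\Si\models_{\cl{K}_o}\f$ if and only if $\Si\cup\{0\}\models_{\cl{K}}\f$, so a theorem of alternatives passes from $\cl{K}$ to $\cl{K}_o$.

Let $\Si\models_{\cl{K}}\f_1\lor\dots\lor\f_n$, where all formulas are multiplicative. Since $\cl{E}_D\subseteq\cl{K}$ and odd chains validate $0$, we have $\Si\vdash_D0\lor\f_1\lor\dots\lor\f_n$. As $0$ is the unit for $+$, the theorem of alternatives for $\lgc{L}_D$ shows that either $\Si\vdash_D\la_1\f_1+\dots+\la_n\f_n$ with the $\la_i$ not all $0$, or $\Si\vdash_D0$. The second case is impossible for $\Si=\emptyset$, so $\cl{K}$ has type $D$. When it does occur, $\Si$ has the same consequences over $\cl{K}$ as over $\cl{K}_o$. So a theorem of alternatives also passes from $\cl{K}_o$ to $\cl{K}$.
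\end{proof}

\begin{Theorem}\label{t:thirtyeight}
Exactly thirty-eight finitary semilinear extensions of $\lgc{IUL^-}$ admit a theorem of alternatives. They are the logics of the seven classes
\[
\cl{C}_\emptyset,\quad\cl{C}_{\{\m{Z}\}},\quad\cl{C}_{\{\m{S}_3\}},\quad\cl{C}_{\{\m{Z},\m{S}_3\}},\quad\cl{R}_{\{\m{Z},\m{S}_3\}},\quad\cl{C}_{\{\m{Z},\m{S}_3,\m{O}\}},\quad\cl{R}_{\{\m{Z},\m{S}_3,\m{O}\}},
\]
and of the thirty-one classes $\cl{E}_D\cup\cl{K}_o$, where $\cl{K}_o$ is one of these seven, of type $D'$ say, and $D$ is a downset with $D'\cup\{\m{S}_2\}\subseteq D$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{t:thirteen} and Lemma~\ref{l:reduced}, the seven classes admit a theorem of alternatives and have the types shown by their subscripts. They are distinct, since $\m{Z}$ is not reduced. By Lemma~\ref{l:lifting}(b), any universal class of odd chains with a theorem of alternatives is $\cl{C}_D$ or $\cl{R}_D$ for some $D$ with $\m{S}_2\notin D$. If $\m{Z}\notin D$, then $\cl{R}_D=\cl{C}_D$, and $\cl{R}_{\{\m{Z}\}}=\cl{C}_\emptyset$ because $\delta$ is valid in $\cl{C}_{\{\m{Z}\}}$. So the list of classes of odd chains is complete.

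By Lemmas~\ref{l:lifting}(a) and~\ref{l:even}, the remaining universal classes with a theorem of alternatives are exactly the stated classes $\cl{E}_D\cup\cl{K}_o$. Each of them determines its type $D$ and its odd part $\cl{K}_o$. For the seven choices of $\cl{K}_o$, in the order displayed, the numbers of possible downsets $D$ are $8,6,5,4,4,2,2$, which add up to $31$.
\end{proof}

Neither hypothesis in this theorem can be omitted.

\begin{Proposition}\label{p:sharp}
Among the extensions of $\lgc{IUL^-}$ that admit a theorem of alternatives,
\begin{itemize}
\item[\rm(a)] continuum many are finitary;
\item[\rm(b)] uncountably many are semilinear.
\end{itemize}
\end{Proposition}
\begin{proof}
(a) Order the additive group $\mathbb{Q}[x]$ by the sign of the leading coefficient. Its initial segments, ordered by inclusion, form an even chain. Here the product is elementwise addition, the constants $1$ and $0$ are the sets of nonpositive and of negative polynomials, and $\lnot Y=\{y\mid -y\notin Y\}$. Let $N_j$ be the convex subgroup of polynomials of degree less than $j$, with $N_0$ trivial, and define the initial segments
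\[
[g,j,\top]=\{y\mid y+N_j\le g+N_j\},\qquad[g,j,\bot]=\{y\mid y+N_j<g+N_j\}.
\]
The $N_j$ increase strictly and each $\mathbb{Q}[x]/N_j$ is densely ordered, so for $i<j$ and $s,t\in\{\bot,\top\}$,
\begin{gather*}
\lnot[g,j,s]=[-g,j,\lnot s],\qquad[g,i,s]\cdot[g',j,t]=[g+g',j,t],\\
[g,j,s]\cdot[g',j,t]=[g+g',j,s\land t].
\end{gather*}
For $l\in\N$, let $r_l(l)=l+3$ and $r_l(j)=j+2$ for $j\ne l$. As $r_l$ is nondecreasing, the elements $[g,j,s]$ with $g\in N_{r_l(j)}$ form a subalgebra $\m{C}_l$, which is balanced by the displayed equations. The level of $[g,j,s]$ is $u_j=[0,j,\top]$, and $1=u_0<u_1<\cdots$. The element $[x^{r_l(j)-1},j,\top]$ exceeds $u_i$ for all $i<r_l(j)$, whereas no element of $\m{C}_l$ of level $u_j$ exceeds $u_{r_l(j)}$.

In an even chain, $a<b$ if and only if $1\le b\cdot\lnot a$. So for each $k\in\N$ there is a finite set of formulas $\Gamma_k$ that expresses in even chains the conditions
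\[
|p_0|\le1,\qquad|p_j|<|p_{j+1}|<p_j\ \ (0\le j\le k+1),\qquad|p_{k+2}|<p_k.
\]
It is satisfied in $\m{C}_k$ by $p_j\mapsto[x^{r_k(j)-1},j,\top]$. Suppose that it is satisfied in $\m{C}_l$, with $p_j$ of level $u_{i_j}$. Then $i_k+2\le i_{k+2}<r_l(i_k)$, so $i_k=l$. For $j<k$ we get $i_j<l$ and hence $i_{j+1}=i_j+1$. Since $i_0=0$, it follows that $k=l$.

For $I\subseteq\N$, call a set of formulas \emph{$I$-inconsistent} if it has a finite subset that is satisfiable in no $\m{C}_l$ with $l\in I$. Put $\Si\vdash^I\f$ if $\Si\der{BIUL^\star}\f$ or $\Si$ is $I$-inconsistent. Supersets and substitution instances of $I$-inconsistent sets are $I$-inconsistent. So is any set from which an $I$-inconsistent set can be derived in the finitary logic $\lgc{BIUL^\star}$. Hence $\vdash^I$ defines a finitary extension of $\lgc{BIUL^\star}$. It inherits the theorem of alternatives, since both sides of~\eqref{e:toa} hold when $\Si$ is $I$-inconsistent. Finally, for a new variable $q$, we have $\Gamma_k\vdash^Iq$ if and only if $k\notin I$. So these logics are distinct.

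(b) For an ordinal $\xi$, let $\m{S}(\xi)$ be the odd Sugihara chain whose elements strictly above $1$ have order type $\xi$. In this chain $|a|=a\lor\lnot a$. If $|a|\ne|b|$, then $ab$ and $a+b$ both equal the argument of greater level; otherwise they are $a\land b$ and $a\lor b$. For a countable ordinal $\eta\ge1$, let $\cl{K}_\eta=\{\m{S}(\xi)\mid\xi<\omega^\eta\}$.

Let $\Si\cup\{\f_1,\dots,\f_n\}\subseteq\fm_m$, and suppose that no nonempty sum of distinct $\f_i$ follows from $\Si$ over $\cl{K}_\eta$. We show by induction on $n$ that some valuation in a member of $\cl{K}_\eta$ satisfies $\Si$ and refutes every $\f_i$. For $n=0$, use the trivial chain. For $n>0$, take $e$ in $\m{S}(\xi)\in\cl{K}_\eta$ that satisfies $\Si$ and gives $\f_1+\dots+\f_n$ a value $\lnot u<1$. Composing with the homomorphism that collapses all elements of level less than $u$ to $1$, we may assume that every $e(\f_i)$ is $1$ or $\lnot u$, with at least one equal to $\lnot u$. By induction, some $e'$ in $\m{S}(\xi')\in\cl{K}_\eta$ satisfies $\Si$ and refutes those $\f_i$ with $e(\f_i)=1$. Inserting $\m{S}(\xi')$ in place of the element $1$ of $\m{S}(\xi)$ gives $\m{S}(\xi'+\xi)\in\cl{K}_\eta$. In this chain put $e''(p)=e(p)$ if $e(p)\ne1$, and $e''(p)=e'(p)$ otherwise. By induction on formulas, the same rule describes $e''$ on all of $\fm_m$, so $e''$ is as required. Thus $\cl{K}_\eta$ admits a theorem of alternatives.

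To separate the logics, let $e$ be a valuation onto the countable chain $\m{S}(\omega^\eta)$ such that $e(p)$ is the least element above $1$, and let $\Si$ be the set of formulas that $e$ satisfies. A valuation satisfying $\Si$ in a member of $\cl{K}_\eta$ has the form $f\circ e$ for a homomorphism $f$, which cannot be injective. Let $f(a)=f(b)$ with $a<b$. Then $e(p)\le b\cdot\lnot a$ and $f(b\cdot\lnot a)\le0$. So $\lnot p$ follows from $\Si$ over $\cl{K}_\eta$, but, as $e$ shows, not over $\cl{K}_{\eta'}$ for any $\eta'>\eta$.
\end{proof}

\section{Complexity}\label{sec:complexity}

The equivalence~\eqref{e:toa} is not by itself a decision procedure, since it gives no bound on the coefficients. We obtain a bound from Stiemke's theorem (see~\cite[Section~7.8]{Sch86}). This states that for an integer matrix $Q$, either $Qx=\m{0}$ for some integer vector $x$ with all entries positive, or $\m{0}\ne y^TQ\le\m{0}$ for some integer vector $y$. For $\x_1,\dots,\x_N\in\fm_m$, let $\Delta(\x_1,\dots,\x_N)$ be the largest absolute value of a minor of the matrix with columns $v(\x_1),\dots,v(\x_N)$, counting the empty minor as $1$.

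\begin{Theorem}\label{t:stiemke}
For any downset $D$ of $\cl{P}$ and $\x_1,\dots,\x_N\in\fm_m$ with $N\ge1$, exactly one of the following holds:
\begin{itemize}
\item[\rm(i)] $\vdash_D\la_1\x_1+\dots+\la_N\x_N$ for some $\la_1,\dots,\la_N\in\N^+$;
\item[\rm(ii)] some valuation $e$ in a member of $D$ has $e(\x_j)\le0$ for all $j$ and refutes at least one $\x_j$.
\end{itemize}
In case {\rm(i)}, the coefficients can be chosen to be at most $N\Delta(\x_1,\dots,\x_N)$, and to be $1$ if $\m{Z}\notin D$.
\end{Theorem}
\begin{proof}
The two cases exclude each other because a sum of elements below $0$ is below each summand. Suppose that (ii) fails. If $\m{Z}\notin D$, then $D\subseteq\{\m{S}_2,\m{S}_3\}$, and we let every $\la_j$ be $1$.

If $\m{Z}\in D$, let $Q$ be the matrix with columns $v(\x_j)$. By Stiemke's theorem, the cone $\{x\ge\m{0}\mid Qx=\m{0}\}$ contains a vector with all entries positive. This cone is generated by its extreme rays, and by Cramer's rule each of these contains a nonzero integer vector with entries at most $\Delta(\x_1,\dots,\x_N)$. For each $j$, choose such a vector with positive $j$th entry, and let $(\la_1,\dots,\la_N)$ be the sum of the $N$ chosen vectors.

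Let $\x=\la_1\x_1+\dots+\la_N\x_N$. If $\m{Z}\in D$, then $v(\x)=\m{0}$, so $\x$ is valid in $\m{Z}$ and its values in $\m{E}$ and $\m{O}$ have group part $\eps$. Hence, in either case, a valuation $e$ refuting $\x$ in a member of $D$ is a valuation in some $\m{S}_i$ or $\m{S}_i[\m{Z}]$ with $e(\x)=\bot$. By~\eqref{e:product}, all the $e(\x_j)$ lie in $S_i$. Then none of them is $\top$ and at least one is $\bot$, which gives (ii), a contradiction. So $\vdash_D\x$ by Theorem~\ref{t:thirteen}.
\end{proof}

\begin{Corollary}\label{c:bound}
Let $\ps_1,\dots,\ps_m,\f_1,\dots,\f_n\in\fm_m$ and $\Delta=\Delta(\ps_1,\dots,\ps_m,\f_1,\dots,\f_n)$. Then $\{\ps_1,\dots,\ps_m\}\vdash_D\f_1\lor\dots\lor\f_n$ if and only if
\[
\vdash_D(\ps_1^{\mu_1}\cdots\ps_m^{\mu_m})\to(\la_1\f_1+\dots+\la_n\f_n)
\]
for some $\mu_j,\la_i\in\{0,\dots,(m+n)\Delta\}$ with the $\la_i$ not all $0$.
\end{Corollary}
\begin{proof}
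The right-to-left direction is clear. For the converse, Proposition~\ref{p:standard}(b) gives a theorem
\[
((\ps_1\land1)^{k_1}\cdots(\ps_m\land1)^{k_m})\to(\f_1\lor\dots\lor\f_n).
\]
Over chains, this is equivalent to a disjunction of formulas $r_1\lnot\ps_1+\dots+r_m\lnot\ps_m+\f_i$. By the theorem of alternatives, some linear combination of the $\lnot\ps_j$ and the $\f_i$ is derivable in which at least one $\f_i$ has a positive coefficient. Now apply Theorem~\ref{t:stiemke} to the formulas with positive coefficients.
\end{proof}

When $\m{Z}\in D$, the dependence on $\Delta$ cannot be better than linear. For the theorem $p\lor(\lnot p)^k$, with $k\ge1$, we have $\Delta=k$, and every derivable combination has $\la_1=k\la_2$.

Our last result extends Weispfenning's theorem on abelian lattice-ordered groups~\cite{Wei86}, which is the case of $\lgc{A}$.

\begin{Theorem}\label{t:conp}
Let $\lgc{L}$ be a consistent finitary semilinear extension of $\lgc{IUL^-}$ that admits a theorem of alternatives. Then theoremhood and consequence from finitely many premises in $\lgc{L}$ are coNP-complete.
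\end{Theorem}
\begin{proof}
Observe first that a valuation as in Theorem~\ref{t:stiemke}(ii) can be chosen of polynomial size, with elements of $\m{Z}$ coded by binary exponents. This is clear for $\m{S}_2$ and $\m{S}_3$. In $\m{Z}$ and $\m{S}_i[\m{Z}]$, condition (ii) depends only on the signs of the group parts of the values of subformulas and on those values of variables that lie in $S_i$. The signs are prescribed by a system of homogeneous linear equations and strict inequalities of polynomial size. If such a system is solvable, it has an integer solution of polynomial size (see~\cite[Chapter~10]{Sch86}).

We next give a nondeterministic polynomial-time test for $\{\ps_1,\dots,\ps_m\}\nvdash_D\f$, where all formulas are multiplicative. Put $\x_0=\f$ and $\x_j=\lnot\ps_j$, and start with $I=\{0,\dots,m\}$. At each step, guess a valuation witnessing (ii) for $(\x_j)_{j\in I}$ and delete from $I$ the indices of the formulas it refutes. Accept when $0$ is deleted.

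If a derivable linear combination of the $\x_j$ has its support in $I$ before a step, then it also does so after the step. So, by Corollary~\ref{c:bound}, no run accepts when the consequence holds. When it fails, (i) fails for $(\x_j)_{j\in I}$ as long as $0\in I$. By Theorem~\ref{t:stiemke}, a further step is then always possible, and some run accepts within $m+1$ steps.

For arbitrary formulas, guess for each occurrence of $\land$ or $\lor$ which argument has the smaller value. Working from the inside out, replace the occurrence by the appropriate argument and add the guessed implication as a premise. The original consequence fails in $\lgc{L}_D$ if and only if, for some guess, the resulting multiplicative consequence fails, and the latter has polynomial size. So finite consequence in each $\lgc{L}_D$ is in coNP.

A consequence from a finite set $\Si$ to $\f$ fails over $\cl{E}_D$ if and only if $\Si\nvdash_D\f\lor0$. It fails over $\cl{R}_D$ if and only if, for some subset $W$ of the set $X$ of its variables,
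\[
\Si\cup\{p,\lnot p\mid p\in W\}\nvdash_D\f\lor\bigvee_{p\in X\setminus W}(p\cdot\lnot p).
\]
The upper bound for $\lgc{L}$ now follows from Theorem~\ref{t:thirtyeight}.

The lower bound is the standard one for distributive lattices. Let $\theta$ be a Boolean formula in disjunctive normal form in the variables $p_1,\dots,p_n$, and obtain $\theta'$ by replacing each $\lnot p_j$ by a new variable $q_j$. Then $\theta$ is a tautology if and only if $\bigwedge_j(p_j\lor q_j)\le\theta'$ holds in the two-element lattice. All nontrivial chains satisfy the same lattice inequalities, so this is equivalent to $\der{L}\bigwedge_j(p_j\lor q_j)\to\theta'$.
\end{proof}

We close with a question about logics that do not extend $\lgc{IUL^-}$. Our proof that a theorem of alternatives yields $0\to1$ uses prelinearity, and Corollary~\ref{c:mall} assumes this formula instead. We do not know whether an extension of $\lgc{MALL^-}$ can admit a theorem of alternatives without deriving $0\to1$.

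\end{document}
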